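\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amsthm,amssymb,microtype}
\usepackage[dvipsnames]{xcolor}
\usepackage[shortlabels]{enumitem}
\setlist{topsep=0.5ex,itemsep=0ex,parsep=0ex}
\usepackage[margin=28mm]{geometry}
\usepackage[colorlinks,linkcolor=blue!60!black,citecolor=black]{hyperref}
\newcommand{\defn}[1]{\textcolor{Maroon}{\emph{#1}}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\area}{area}
\newcommand{\OO}{\mathcal{O}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\title{\bf\Large The Product Structure Extension of the\\
Alon--Seymour--Thomas Theorem via Random Cuts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Distel, Dujmovi\'c, Eppstein, Hickingbotham, Joret, Micek, Morin, Seweryn and
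Wood [2024] proved that $K_t$-minor-free graphs on $n$ vertices are subgraphs of
$\OO_t(\sqrt n)$-blowups of graphs with treewidth 4, and Distel [2025] reduced 4
to 3. Both proofs rest on the Graph Minor Structure Theorem. We give a short
proof, with treewidth 3, that uses no structure theorem and no topology. It needs
two classical properties of minor-free graphs: they are sparse, and they have
random low-diameter partitions. The blowups have order
$\OO(t(\log t)^{5/2}\sqrt n)$, which is optimal up to the logarithmic factor.
\end{abstract}

\section{Introduction}

The separator theorem of Alon, Seymour and Thomas~\cite{AST} bounds the treewidth
of an $n$-vertex $K_t$-minor-free graph by $\OO_t(\sqrt n)$. Product structure
theory explains this bound by placing the graph inside a blowup of a graph with
small treewidth. Here the \defn{blowup} $H\boxtimes K_m$ has an $m$-vertex clique
for each vertex of $H$, with two cliques completely joined whenever the
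corresponding vertices are adjacent. Its treewidth is less than $(\tw(H)+1)m$.
We write that $G$ is \defn{contained} in $G'$ when $G'$ has a subgraph isomorphic
to $G$.

Illingworth, Scott and Wood~\cite{ISW} gave such an explanation with
$\tw(H)\leq t-2$, and asked whether $\tw(H)$ can be made independent of $t$.
Distel, Dujmovi\'c, Eppstein, Hickingbotham, Joret, Micek, Morin, Seweryn and
Wood~\cite[Theorem~1]{Source} showed that $\tw(H)\leq4$ is possible with
$m\in\OO_t(\sqrt n)$. Their proof applies a refined form of the Graph Minor
Structure Theorem, partitions each torso using the product structure theorem for
graphs on surfaces, and deals with vortices, apex vertices and clique-sums in
turn. Distel~\cite{Distel} pushed this strategy to $\tw(H)\leq 3$, in a paper of
more than 100 pages.

This paper gives a direct proof of both results.

\begin{thm}\label{Main}
For every integer $t\geq3$, every $n$-vertex $K_t$-minor-free graph $G$ is
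contained in $H\boxtimes K_m$, where $\tw(H)\leq 3$ and
$m\in\OO(t(\log t)^{5/2}\sqrt n)$.
\end{thm}

As in \cite{Distel}, deleting one vertex from $H$ leaves a graph with treewidth
at most 2. The dependence on $t$ must be at least linear, since a cubic expander
with slightly fewer than $\binom t2$ edges is $K_t$-minor-free and has treewidth
$\Omega(t\sqrt n)$.

We quote only two results: Mader's theorem~\cite{Mader} that minor-free graphs
have linearly many edges, and the random partition of Klein, Plotkin and
Rao~\cite{KPR}, which is obtained by iterated breadth-first search. Both have
short elementary proofs, and they suffice for $m\in\OO_t(\sqrt n)$. Later
improvements to their constants give the stated dependence on $t$.

The idea is easiest to see in the $\sqrt n\times\sqrt n$ grid. In round $i$, cut
along randomly shifted rows and columns at spacing $\sqrt n/q_i$, where
$q_{i+1}=q_i^{5/3}$. Each existing piece loses $\OO(\sqrt n)$ vertices, and these
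form one vertex of $H$. The treewidth of $H$ could be large only because a piece
may touch the cuts from many rounds. So set aside each vertex of the $j$-th cut
that lies within distance about $\sqrt n/q_{j+1}$ of an earlier cut. There are
about $\sqrt n\,q_{j-1}q_j/q_{j+1}$ such vertices, which sums to $\OO(\sqrt n)$,
so together they form one more vertex of $H$. Now each piece touches only the
latest cut and one other. For a general minor-free graph, we first weight the
vertices so that balls grow almost as slowly as in the grid, and then argue in
the same way.

\subsection{Related Work}

Cutting at doubly exponential scales is due to Dvo\v r\'ak and Wood~\cite{DW},
who used it to obtain $\OO(\sqrt n)$-blowups of graphs with treedepth
$\OO(\log\log n)$. Our addition is to choose the cuts randomly and to set aside
the places where two of them come close.

Reweighting a minor-free graph by a flow of minimum $\ell_2$-congestion, and then
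applying a random partition, is the method of Biswal, Lee and Rao~\cite{BLR}.
Kelner, Lee, Price and Teng~\cite{KLPT} extended it to make all balls of a given
radius small, and Lee~\cite{Lee} studied weightings with nearly quadratic growth
at all scales. Lemma~\ref{OneScale} is a version of the results in
\cite{BLR,KLPT}, and we prove it by their method; Bonnet, Korhonen, Le, Li and
Masa\v r\'ik~\cite{BKLLM} similarly build minors from random trees.
Lemma~\ref{AllScales} is in the spirit of \cite{Lee}, but measures each ball by
the weighting itself, rather than by its number of vertices.

Distel, Dujmovi\'c, Joret, Micek, Morin and Wood~\cite{Fans} also combine
bounds on the size of balls with random partitions to study blowups. They show
that $H$ can be a fan if $m\in\OO_t(\sqrt n\log^2n)$, again relying on the
structure theorem.

\section{Background}

Graphs are finite and simple, and we identify a component with its vertex-set.
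Fix an integer $t\geq3$ throughout.

An \defn{$H$-partition} of a graph $G$ is a partition $(P_x:x\in V(H))$ of $V(G)$
into possibly empty \defn{parts}, such that $xy\in E(H)$ whenever $x\neq y$ and
an edge of $G$ joins $P_x$ to $P_y$. If every part has at most $m$ vertices, then
$G$ is contained in $H\boxtimes K_m$. The one fact about treewidth that we need
is standard: if $V(H)$ can be ordered so that the earlier neighbours of each
vertex form a clique of size at most $k$, then $\tw(H)\leq k$.

Here are the two quoted results. The first is due to Mader~\cite{Mader}, with the
bound on $d$ by Kostochka~\cite{Kostochka} and Thomason~\cite{Thomason}.

\begin{lem}[\cite{Mader,Kostochka,Thomason}]\label{Sparse}
There exists $d\geq1$ with $d\in\OO(t\sqrt{\log t})$ such that every
$K_t$-minor-free graph $J$ has at most $d\,|V(J)|$ edges.
\end{lem}

The second is the padded decomposition theorem of Klein, Plotkin and
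Rao~\cite{KPR}. Their construction gives $\alpha\in\OO(t^3)$, and the bound below
is by Conroy and Filtser~\cite[Theorem~2]{CF}.

\begin{lem}[\cite{KPR,CF}]\label{Padded}
There exists $\alpha\geq1$ with $\alpha\in\OO(\log t)$ such that the following
holds. For every $K_t$-minor-free graph $G$ with positive edge-lengths and every
$\Delta>0$, there is a random partition of $V(G)$ in which any two vertices in
the same part are at distance at most $\Delta$ in $G$, and for all $v\in V(G)$
and $s>0$, the set $\{u:\dist_G(v,u)\leq s\}$ meets more than one part with
probability at most $\alpha s/\Delta$.
\end{lem}

We work with lengths on vertices. A \defn{weighting} of $G$ is a function
$\omega:V(G)\to[0,\infty)$. The \defn{$\omega$-length} of a path is the total
weight of its vertices, including its ends. The \defn{ball} $B_\omega(v,r)$ is
the set of vertices joined to $v$ by a path of $\omega$-length at most $r$. This
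ball is empty if $\omega(v)>r$, and otherwise contains all these paths. Note that
$u\in B_\omega(v,r)$ implies $v\in B_\omega(u,r)$ and
$B_\omega(u,s)\subseteq B_\omega(v,r+s)$. The \defn{area} of $S\subseteq V(G)$ is
\[\area_\omega(S):=\sum_{v\in S}\omega(v)^2 .\]
Let $\beta:=2\alpha$. In this language, Lemma~\ref{Padded} reads as follows.

\begin{lem}\label{Cut}
For every connected $K_t$-minor-free graph $G$ with a positive weighting
$\omega$, and every $r>0$, there is a random set $X\subseteq V(G)$ such that:
\begin{enumerate}[(a)]
\item $C\subseteq B_\omega(v,r)$ for each component $C$ of $G-X$ and each
$v\in C$, and
\item $X$ meets $B_\omega(v,s)$ with probability at most $\beta s/r$, for all
$v\in V(G)$ and $s>0$.
\end{enumerate}
\end{lem}

\begin{proof}
Subdivide each edge once, and give length $\omega(v)/2$ to the new edges at each
$v\in V(G)$. The resulting graph $G'$ is $K_t$-minor-free, and the minimum
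$\omega$-length of a $uv$-path in $G$ is
$\dist_{G'}(u,v)+(\omega(u)+\omega(v))/2$. Let $D(v,s)$ be the set of vertices
within distance $s$ of $v$ in $G'$. Apply Lemma~\ref{Padded} to $G'$ with
$\Delta:=r/2$. Let $X$ consist of those $v\in V(G)$ for which $\omega(v)>r/2$ or
$D(v,\omega(v)/2)$ meets more than one part.

Both ends of an edge of $G-X$ are in the same part as its subdivision vertex. So
each component of $G-X$ lies in one part, which gives (a). For (b), we may assume
that $s\leq r/2$. Each $u\in B_\omega(v,s)$ then has $\omega(u)\leq r/2$ and
$D(u,\omega(u)/2)\subseteq D(v,s)$. So if $X$ meets $B_\omega(v,s)$, then
$D(v,s)$ meets more than one part.
\end{proof}

\section{Proof of Theorem~\ref{Main}}

We first find a weighting that makes the balls of one radius small, then repeat
this for all radii, and finally make the cuts. With $d$ from Lemma~\ref{Sparse},
let
\[\theta:=1/64,\qquad N:=\lceil 4d/\theta^2\rceil+1,\qquad
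\gamma:=4N/\theta\in\OO(d).\]

\begin{lem}\label{OneScale}
Let $G$ be a connected $K_t$-minor-free graph, let $\mu$ be a probability measure
on $V(G)$, and let $r>0$. Then $G$ has a weighting $\sigma$ with
$\area_\sigma(V(G))\leq\gamma^2r^2$ such that $\mu(B_\sigma(z,r))\leq\theta$ for
every vertex $z$.
\end{lem}

\begin{proof}
A \defn{routing} $F$ consists of a vertex $z$, its \defn{centre}, and a path
$F(x)$ starting at $z$ for each $x\in V(G)$, such that
$\mu\{x:F(x)\text{ ends at }x\}\geq\theta$. Let $p_F(v):=\mu\{x:v\in F(x)\}$. Let
$p$ be the point of minimum Euclidean norm in the convex hull of the finitely
many vectors $p_F$. Then $p\neq0$, and $\langle p_F,p\rangle\geq\|p\|^2$ for
every routing $F$. Note that $\langle p_F,p\rangle$ is the expected $p$-length of
$F(x)$ when $x$ has distribution $\mu$.

Suppose that some ball $B_p(z,\|p\|^2/2)$ has measure greater than $\theta$. Let
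$F(x)$ be a $zx$-path of minimum $p$-length for $x$ in this ball, and the
one-vertex path $z$ for all other $x$. This routing has
$\langle p_F,p\rangle\leq\|p\|^2/2$, a contradiction. So
$\sigma:=2rp/\|p\|^2$ satisfies the condition on balls. Its total area is
$4r^2/\|p\|^2$, so it remains to show that $\|p\|\geq\theta/(2N)$.

Write $p$ as the expectation of $p_F$ for a random routing $F$. Choose,
all independently, $N$ copies $F_1,\dots,F_N$ of $F$, and a vertex
$x_{ij}=x_{ji}$ with distribution $\mu$ for each pair of distinct
$i,j\in\{1,\dots,N\}$. Let $Q_{ij}:=F_i(x_{ij})$. This path contains each vertex
$v$ with probability $p(v)$. If $h(x)$ is the probability that $F(x)$ ends at
$x$, then $Q_{ij}$ and $Q_{ji}$ both end at $x_{ij}$ with probability
\[\sum_x\mu(x)h(x)^2\geq\Big(\sum_x\mu(x)h(x)\Big)^2\geq\theta^2 .\]
Call $Q_{ij}$ \defn{clean} if it avoids every $Q_{k\ell}$ with $k\neq i$ and
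$(k,\ell)\neq(j,i)$. Each such $Q_{k\ell}$ is independent of $Q_{ij}$, and so
meets it with probability at most $\sum_vp(v)^2=\|p\|^2$. Let $J$ be the graph on
$\{1,\dots,N\}$ in which $ij$ is an edge if $Q_{ij}$ and $Q_{ji}$ are both clean
and meet each other. Each pair is an edge with probability at least
$\theta^2-2N^2\|p\|^2$.

Apart from its isolated vertices, $J$ is a minor of $G$. Indeed, for each edge
$ij$ with $i<j$, stop $Q_{ij}$ just before it first meets $Q_{ji}$. What remains
contains the centre of $F_i$, since for $k\notin\{i,j\}$ this centre lies on
$Q_{ik}$, which the clean path $Q_{ji}$ avoids. Now the sets
$\bigcup_{j:ij\in E(J)}V(Q_{ij})$, one for each non-isolated $i$, are connected
and pairwise disjoint, and the sets for $i$ and $j$ are adjacent whenever
$ij\in E(J)$. Thus $|E(J)|\leq dN$ by Lemma~\ref{Sparse}. Taking expectations,
\[\theta^2-2N^2\|p\|^2\leq\frac{2d}{N-1}\leq\frac{\theta^2}{2},\]
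so $\|p\|\geq\theta/(2N)$.
\end{proof}

\begin{lem}\label{AllScales}
Let $G$ be a connected $n$-vertex $K_t$-minor-free graph, and let
$R:=\sqrt n/(8\gamma)$. Then $G$ has a weighting $\omega\geq1$ with
$\area_\omega(V(G))\leq2n$ such that
\[\area_\omega(B_\omega(v,R/q))\leq 64n/q^{5/3}
\quad\text{for all $v\in V(G)$ and $q\geq1$.}\]
\end{lem}

\begin{proof}
Let $\rho_0:=\infty$ and $\rho_i:=R/8^i$ for $i\geq1$. We show by induction on
$j\geq0$ that some weighting $\omega\geq1$ satisfies
\begin{equation}\label{Invariant}
\area_\omega(B_\omega(v,\rho_i))\leq(2-2^{-j})\,n/32^i
\quad\text{for all $v\in V(G)$ and $0\leq i\leq j$.}
\end{equation}
This suffices. Once $\rho_j<1$, smaller balls are empty, so the inequality holds
for all $i\geq 0$. Then take $i=0$ for the total area, and take $i$ with
$8^i\leq q<8^{i+1}$ for the balls.

For $j=0$ use $\omega\equiv1$. Now let $j\geq1$, and let $\omega$ satisfy
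\eqref{Invariant} for $j-1$. Balls and areas without a subscript refer to
$\omega$. By induction (using $5\rho_i\leq\rho_{i-1}$ if $i\geq1$),
\begin{equation}\label{Five}
\area(B(v,5\rho_i))\leq64n/32^i
\quad\text{for all $v\in V(G)$ and $0\leq i\leq j$.}
\end{equation}
Call a ball of radius $\rho_j$ \defn{heavy} if its area exceeds $n/32^j$. Let
$(B(z,\rho_j):z\in Z)$ be a maximal family of pairwise disjoint heavy balls. For
each $z\in Z$, apply Lemma~\ref{OneScale} to $G_z:=G[B(z,3\rho_j)]$, with $\mu$
proportional to area and $r=\rho_j$. This gives a weighting $\sigma_z$, which we
extend by zero to $G$, with $\sum_v\sigma_z(v)^2\leq\gamma^2\rho_j^2=n/64^{j+1}$.
Define
\[\omega':=\Big(\omega^2+\sum_{z\in Z}\sigma_z^2\Big)^{1/2}.\]
Consider $B':=B_{\omega'}(v,\rho_i)\subseteq B(v,\rho_i)$, where $0\leq i\leq j$.
We bound its old area and its added area separately.

First, $\area(B')\leq(2-2^{1-j})n/32^i$. This is immediate unless $i=j$ and
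$B(v,\rho_j)$ is heavy. In that case $B(v,\rho_j)$ meets $B(z,\rho_j)$ for some
$z\in Z$, and so lies in $G_z$. The paths defining $B'$ therefore lie in $G_z$.
Since $\omega'\geq\sigma_z$, the set $B'$ lies in a $\sigma_z$-ball of radius
$\rho_j$ in $G_z$. So $\area(B')\leq\theta\area(V(G_z))\leq n/32^j$ by
\eqref{Five}, as claimed.

Second, if $G_z$ meets $B'$, then $B(z,\rho_j)\subseteq B(v,5\rho_i)$. These
balls $B(z,\rho_j)$ are disjoint and heavy, so by \eqref{Five} there are at most
$64\cdot32^{j-i}$ such $z\in Z$. They add at most
$64\cdot32^{j-i}\cdot n/64^{j+1}=2^{-j}n/32^i$ to the area of $B'$. Summing the
two bounds shows that $\omega'$ satisfies \eqref{Invariant}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main}]
Adding bridges creates no $K_t$ minor, so assume that $G$ is connected. Take $R$
and $\omega$ from Lemma~\ref{AllScales}; all balls and areas refer to $\omega$
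and $G$. We find an $H$-partition of $G$ with $\tw(H)\leq3$ whose parts have size
at most
\[1000\beta^2n/R=8000\beta^2\gamma\sqrt n\in\OO(t(\log t)^{5/2}\sqrt n).\]
If $R<4$ then one part suffices. Otherwise, start at $2R$ and repeatedly raise to
the power $3/5$ until the value is below $32$. In reverse order, this gives
numbers $q_1,\dots,q_L$ with
\[8\leq q_1<32,\qquad q_{i+1}=q_i^{5/3},\qquad q_L=2R.\]
Since $q_{i+1}\geq4q_i$ and $\frac9{25}+\frac35=\frac{24}{25}$,
\begin{equation}\label{Scales}
q_j\geq4^j,\qquad q_1+\dots+q_j\leq2q_j,\qquad q_{j-1}q_j=q_{j+1}^{24/25}.
\end{equation}
Let $r_i:=R/q_i$.

\medskip\noindent\textbf{The cuts.}
We choose disjoint sets $S_1,\dots,S_L$ in $L$ rounds. An \defn{$i$-piece} is a
component of $G-(S_1\cup\dots\cup S_{i-1})$. We maintain that each $i$-piece has
area at most $64n/q_i$, which holds for $i=1$ since $q_1<32$.

In round $i$, let $X$ be the random set given by Lemma~\ref{Cut} for $G$,
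$\omega$ and $r_i$. Since $v\in B(v,\omega(v))$, each vertex $v$ is in $X$ with
probability at most $\beta\omega(v)/r_i$. Since $\omega\geq1$, for each $i$-piece
$C$ the expectation of $|X\cap C|$ is at most
$\beta\area(C)/r_i\leq64\beta n/R$. So with probability at least $\frac12$,
\begin{equation}\label{Size}
|X\cap C|\leq128\beta n/R .
\end{equation}
Let $X_C$ be a fresh sample of $X$ conditioned on \eqref{Size}, and let $S_i$ be
the union of the sets $X_C\cap C$ over all $i$-pieces $C$. By
Lemma~\ref{Cut}(a),
\begin{equation}\label{Diameter}
C'\subseteq B(v,r_i)\quad\text{for each $(i+1)$-piece $C'$ and each $v\in C'$.}
\end{equation}
If $i<L$, then Lemma~\ref{AllScales} gives
$\area(C')\leq64n/q_i^{5/3}=64n/q_{i+1}$, as required. Balls of radius
$r_L=\frac12$ are empty, so $S_1,\dots,S_L$ partition $V(G)$.

Say a vertex $v$ is \defn{$s$-close to cut $i$} if $v$ lies in an $i$-piece $C$
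and $X_C$ meets $B(v,s)$. Conditioning on \eqref{Size} at most doubles any
probability. So, given any outcome of the first $i-1$ rounds,
\begin{equation}\label{Prob}
\Pr(v\text{ is $s$-close to cut }i)\leq 2\beta s/r_i
\quad\text{and}\quad
\Pr(v\in S_i)\leq2\beta\omega(v)/r_i .
\end{equation}

\medskip\noindent\textbf{The exceptional part.}
Let $A$ be the set of vertices $v$ such that $v\in S_j$ for some $j\leq L-2$, and
\begin{enumerate}[(i)]
\item $\omega(v)>r_{L-1}$, or
\item $v$ is $3r_{j+1}$-close to cut $i$ for some $i<j$.
\end{enumerate}
If $L\leq 2$ then $A$ is empty. Otherwise we use \eqref{Scales}, \eqref{Prob} and
$\sum_v\omega(v)\leq\sum_v\omega(v)^2\leq2n$. The expected number of vertices of
type (i) is at most
\[\sum_{j\leq L-2}\sum_v\frac{2\beta\omega(v)}{r_j}\cdot\frac{\omega(v)}{r_{L-1}}
\leq\frac{8\beta n\,q_{L-2}\,q_{L-1}}{R^2}
\leq\frac{8\beta n\,q_L}{R^2}=\frac{16\beta n}{R}.\]
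The expected number of type (ii) is at most
\[\sum_{i<j\leq L-2}\sum_v\frac{6\beta r_{j+1}}{r_i}\cdot
\frac{2\beta\omega(v)}{r_j}
\leq\frac{48\beta^2n}{R}\sum_{j=2}^{L-2}\frac{q_{j-1}q_j}{q_{j+1}}
\leq\frac{48\beta^2n}{R}\sum_{j\geq1}4^{-j/25}
\leq\frac{960\beta^2n}{R}.\]
Fix an outcome with $|A|\leq1000\beta^2n/R$.

\medskip\noindent\textbf{The graph $H$.}
Regard pieces from different rounds as distinct, and let
$P_C:=(X_C\cap C)\setminus A$ for each piece $C$. These sets partition
$V(G)\setminus A$, and have the required size by \eqref{Size}. Let $H_0$ be the
graph on the pieces in which, for $i<k$, an $i$-piece $D$ is adjacent to a
$k$-piece $C$ if some vertex of $P_D$ has a neighbour in $C$. No edge of $G$
joins two pieces from the same round, so the sets $P_C$ form an $H_0$-partition
of $G-A$.

Order the pieces by round, and consider a $k$-piece $C$. Every earlier neighbour
of $C$ in $H_0$ contains $C$, so there is at most one from each round. These
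neighbours form a clique: if $D$ and $D'$ are two of them with $D$ earlier, then
some vertex of $P_D$ has a neighbour in $C\subseteq D'$.

Suppose that $C$ has three earlier neighbours. Two of them are an $i$-piece $D$
and a $j$-piece $D'$ with $i<j\leq k-2\leq L-2$. Choose $u\in P_D$ and
$v\in P_{D'}$ with neighbours in $C$. Neither is in $A$, so both have weight at
most $r_{L-1}\leq r_{j+1}$. By \eqref{Diameter}, their neighbours in $C$ are
joined by a path of $\omega$-length at most $r_{k-1}\leq r_{j+1}$. Hence
$u\in X_D\cap B(v,3r_{j+1})$. Since $v\in D'\subseteq D$, the vertex $v\in S_j$
is $3r_{j+1}$-close to cut $i$. So $v\in A$, a contradiction.

Thus the earlier neighbours of each piece form a clique of size at most 2, and
$\tw(H_0)\leq2$. Obtain $H$ from $H_0$ by adding a vertex adjacent to all others,
with part $A$. Then $\tw(H)\leq3$, and we have the desired $H$-partition of $G$.
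\end{proof}

\section{Open Problems}

Can 3 be replaced by 2 in Theorem~\ref{Main}, with $m\in\OO_t(\sqrt n)$? This
question from \cite{Source} has a positive answer for $K_{3,t}$-minor-free
graphs~\cite{Source} and for $K_5$-minor-free graphs~\cite{LLW}. Treewidth 1 is
ruled out by planar examples of Linial, Matou\v sek, Sheffet and
Tardos~\cite{LMST}. It would also be interesting to know whether the factor
$(\log t)^{5/2}$ in Theorem~\ref{Main} can be removed.

\end{document}
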